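\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}

\title{A short proof of the characterization of symmetric polyconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric polyconvexity is a tractable condition on energy densities in
geometrically linear elasticity. Boussaid, Kreisbeck and Schl\"omerkemper
showed that in 3d it holds exactly for the convex functions of the strain and
its cofactor matrix whose subgradients in the cofactor variable are negative
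semi-definite. We give a short proof of this theorem and of its 2d counterpart.
The only fact needed from convex analysis is that a convex function is the
maximum of its tangents. As an application, we show that a quadratic form
proposed by the same authors does not separate symmetric rank-one convexity
from symmetric polyconvexity.
\end{abstract}

\maketitle

\section{Introduction}

In geometrically linear elasticity, the energy stored by a displacement
$u:\Omega\to\R^d$ of a body $\Omega\subset\R^d$, $d=2,3$, is
\[
\int_\Omega f\bigl((\nabla u)^s\bigr)\,\mathrm{d}x,
\]
where $F^s$ is the symmetric part of a matrix $F$, and $f$ is defined on the
space $\Scal^{d\times d}$ of symmetric matrices. Under the usual growth
conditions, weak lower semicontinuity of this energy amounts to quasiconvexity
of $F\mapsto f(F^s)$, which is hard to verify. One therefore often asks for the
stronger property that this map be polyconvex in the sense of
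Ball~\cite{Bal77}. The density $f$ is then called \emph{symmetric polyconvex}.

Boussaid, Kreisbeck and Schl\"omerkemper~\cite{BKS} described this property in
terms of symmetric matrices alone. Their main result,
\cite[Theorem~5.1]{BKS}, says that the symmetric polyconvex functions in 3d are
those of the form
\[
f(\eps)=g(\eps,\cof\eps),
\]
where $g$ is convex and all its subgradients in the second variable are
negative semi-definite. The purpose of this note is to give a short,
self-contained proof of this statement, see Theorem~\ref{thm:3d}.

The idea is to look at the antisymmetric part of $F$, encoded by a vector
$x\in\R^3$. The expression $c+A:F+B:\cof F+b\det F$ is a polynomial of degree at
most two in $x$, with quadratic part
\[
(B+bF^s)x\cdot x .
\]
If the expression lies below $f(F^s)$, which does not depend on $x$, then $b=0$
and $Bx\cdot x\le0$. This gives necessity. Conversely, if $Bx\cdot x\le 0$ for
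all $x$, then subtracting the term $Bx\cdot x$ preserves convexity. This gives
sufficiency.

The note is arranged as follows. Section~\ref{sec:notions} contains the
definitions, and Section~\ref{sec:prelim} the elementary facts that we use. We
treat the 2d case in Section~\ref{sec:2d} and, independently of it, the 3d case
in Section~\ref{sec:3d}. The latter section ends with a correction to
\cite[Theorem~5.7]{BKS}, which plays no role in the characterization. Before
that, we compare our argument with earlier work. All numbered references
to~\cite{BKS} are to the arXiv version.

In~\cite{BKS}, necessity is derived from bounds on a representing convex
function along special rays. These bounds are turned into conditions at all
points by Lemmas~3.3 and~3.4 there. The two lemmas rest on a theorem of Bessis
and Clarke~\cite{BeC99} on partial subdifferentials, and on monotonicity and
continuity properties of the subdifferential map. Sufficiency is obtained by
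verifying a Carath\'eodory-type criterion for polyconvexity
\cite[Theorem~5.6]{Dac08}, which involves convex combinations of twenty
matrices. We need none of these tools, and in both directions the new convex
function is obtained from the given one by an explicit formula.

Our ingredients do have precedents. The identities for minors appear
in~\cite[Section~3.2]{BKS}. Step~1a of the proof of \cite[Theorem~5.1]{BKS}
tests subgradients at the points $(0,0,r)$ against matrices with a large
antisymmetric part, and Step~2 builds a convex minorant from a subgradient at
the origin. What we add is that these two computations, when carried out for
\emph{all} tangents at once, already prove the theorem. Our
formula~\eqref{lift} is the 3d analogue of the one used in~\cite{BKS} in 2d.
That a bound along one ray restricts every subgradient is a classical principle
from the theory of recession directions \cite[Section~8]{Roc70}.
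Gammer~\cite{Gam26}, who quotes the characterization from~\cite{BKS} and applies
it to neural networks, uses this principle in an example. He also cites a 2024
article by Merabet (to our recollection joint with Boussaid, and concerned with
higher dimensions). We have not been able to consult that article, so the
comparison above is with~\cite{BKS} only.

\section{Notions of symmetric semi-convexity}\label{sec:notions}

We follow the conventions of~\cite{BKS}. In particular, all functions are
real-valued.

\begin{definition}
Let $f:\Scal^{d\times d}\to\R$ with $d=2,3$. We call $f$ \emph{symmetric
polyconvex} if there is a convex function $\tilde g$, defined on
$\R^{2\times2}\times\R$ or $\R^{3\times3}\times\R^{3\times3}\times\R$
respectively, such that for all $F\in\R^{d\times d}$,
\begin{equation}\label{def}
f(F^s)=
\begin{cases}
\tilde g(F,\det F) & \text{if } d=2,\\
\tilde g(F,\cof F,\det F) & \text{if } d=3.
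\end{cases}
\end{equation}
We call $f$ \emph{symmetric rank-one convex} if
$t\mapsto f(\eps+t(a\otimes b)^s)$ is convex for all $\eps\in\Scal^{d\times d}$
and $a,b\in\R^d$.
\end{definition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $F^s=\frac12(F+F^T)$, $A:B=\sum_{i,j}A_{ij}B_{ij}$, $|A|^2=A:A$ and
$(a\otimes b)_{ij}=a_ib_j$, so that $B:(x\otimes x)=Bx\cdot x$. The identity
matrix is $\Ibb$, and $\Scal^{3\times3}_-$ is the set of negative semi-definite
matrices in $\Scal^{3\times3}$.

\subsection{Minors and the antisymmetric part}
Every $F\in\R^{d\times d}$ can be written uniquely as $F=\eps+W_x$, where
$\eps=F^s$ and
\[
W_x=\begin{pmatrix}0&-x\\x&0\end{pmatrix},\ x\in\R,
\qquad\text{or}\qquad
W_x=\begin{pmatrix}0&-x_3&x_2\\x_3&0&-x_1\\-x_2&x_1&0\end{pmatrix},\ x\in\R^3 .
\]
The map $F\mapsto x$ is linear. In 2d one has
$\det(\eps+W_x)=\det\eps+x^2$. In 3d one has $\cof W_x=x\otimes x$, and
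\begin{align}
\cof(\eps+W_x)&=\cof\eps+L(\eps,x)+x\otimes x,\label{cof}\\
\det(\eps+W_x)&=\det\eps+\eps x\cdot x,\label{det}
\end{align}
where $L$ is bilinear with antisymmetric values. Indeed, \eqref{cof} holds with
a bilinear $L$ because $\cof$ is quadratic. Transposition commutes with $\cof$
and replaces $x$ by $-x$, so $L^T=-L$. Formula~\eqref{det} follows from the
expansion $\det(X+Y)=\det X+\cof X:Y+X:\cof Y+\det Y$, since
$\cof\eps:W_x=0$ and $\det W_x=0$.

\subsection{Convex functions and their tangents}
Let $h$ be a real-valued convex function on a finite-dimensional Euclidean
space. A \emph{tangent} of $h$ is an affine function $\ell\le h$ that agrees
with $h$ at some point. Its slope is a \emph{subgradient} of $h$ at that point.
Every point admits a subgradient \cite[Theorem~23.4]{Roc70}, that is,
\begin{equation}\label{max}
\text{$h$ is the pointwise maximum of its tangents.}
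\end{equation}
For a convex function $g$ on $\Scal^{3\times3}\times\Scal^{3\times3}$, we write
$\partial_2g(\eps,\eta)\subset\Scal^{3\times3}$ for the set of subgradients of
$g(\eps,\cdot)$ at $\eta$.

\section{Symmetric polyconvexity in 2d}\label{sec:2d}

The planar result \cite[Theorem~4.1]{BKS} shows the method in its simplest
form.

\begin{theorem}\label{thm:2d}
The symmetric polyconvex functions on $\Scal^{2\times2}$ are exactly the
functions $f(\eps)=g(\eps,\det\eps)$ with $g:\Scal^{2\times2}\times\R\to\R$
convex and non-increasing in its second variable.
\end{theorem}

\begin{proof}
Let $\tilde g$ be as in \eqref{def}, and let $c+A:F+bt$ be any of its tangents.
Inserting $F=W_x$ and $t=\det W_x$ gives $c+A:W_x+bx^2\le f(0)$ for all
$x\in\R$, so $b\le0$. By \eqref{max}, $\tilde g$ is non-increasing in $t$, and
we take for $g$ its restriction to $\Scal^{2\times2}\times\R$.

For the converse we argue as in~\cite{BKS}. The function
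$\tilde g(\eps+W_x,t)=g(\eps,t-x^2)$ satisfies \eqref{def}. It is convex because
$t-x^2$ is concave, while $g$ is convex and non-increasing in its second
variable.
\end{proof}

\section{Symmetric polyconvexity in 3d}\label{sec:3d}

\subsection{The characterization}
We now prove the main theorem of~\cite{BKS}.

\begin{theorem}[Characterization in 3d]\label{thm:3d}
For $f:\Scal^{3\times3}\to\R$, the following are equivalent:
\begin{itemize}
\item[$i)$] $f$ is symmetric polyconvex;
\item[$ii)$] there is a convex $g:\Scal^{3\times3}\times\Scal^{3\times3}\to\R$
with $f(\eps)=g(\eps,\cof\eps)$ and
$\partial_2g(\eps,\eta)\subset\Scal^{3\times3}_-$ for all
$\eps,\eta\in\Scal^{3\times3}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Necessity.}
Let $\tilde g$ be as in \eqref{def}, and let $\ell(F,G,t)=c+A:F+B:G+bt$ be any
tangent of $\tilde g$. Fix $\eps\in\Scal^{3\times3}$. For $F=\eps+W_x$ we have
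\[
\ell(F,\cof F,\det F)\le f(\eps).
\]
By \eqref{cof} and \eqref{det}, the left-hand side is a polynomial in $x$ of
degree at most two. Since it is bounded above, its quadratic part is
non-positive:
\[
Bx\cdot x+b\,\eps x\cdot x\le0\qquad\text{for all }x\in\R^3 .
\]
Choosing $\eps=\tau\Ibb$ with $\tau\in\R$ arbitrary, we find that $b=0$ and
$Bx\cdot x\le0$ for all $x$.

Thus $\ell$ is independent of $t$, and does not increase when $x\otimes x$ is
added to $G$. By \eqref{max}, the same is true of $\tilde g$. Hence the convex
function
\[
g(\eps,\eta)=\tilde g(\eps,\eta,0),\qquad \eps,\eta\in\Scal^{3\times3},
\]
satisfies $g(\eps,\cof\eps)=f(\eps)$, and every $C\in\partial_2g(\eps,\eta)$
obeys
\[
Cx\cdot x\le g(\eps,\eta+x\otimes x)-g(\eps,\eta)\le0
\qquad\text{for all }x\in\R^3 .
\]

\emph{Step 2: Sufficiency.}
Let $g$ be as in $ii)$. For $F=F^s+W_x$, $G\in\R^{3\times3}$ and $t\in\R$, put
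\begin{equation}\label{lift}
\tilde g(F,G,t)=g(F^s,G^s-x\otimes x).
\end{equation}
By \eqref{cof}, $(\cof F)^s-x\otimes x=\cof(F^s)$, so $\tilde g$ satisfies
\eqref{def}. It remains to see that $\tilde g$ is convex.

If $c+A:\eps+B:\eta$ is a tangent of $g$ at $(\eps_0,\eta_0)$, then freezing
$\eps=\eps_0$ shows that
$B\in\partial_2g(\eps_0,\eta_0)\subset\Scal^{3\times3}_-$. By \eqref{max},
$\tilde g$ is therefore the pointwise maximum of functions
\[
(F,G,t)\mapsto c+A:F^s+B:G^s-Bx\cdot x
\qquad\text{with }B\in\Scal^{3\times3}_- .
\]
Each of these is convex, since $x$ is linear in $F$. Hence so is $\tilde g$.
\end{proof}

\subsection{A family of quadratic forms}
For $\gamma\in\R$ and $\eps\in\Scal^{3\times3}$, consider
\[
f_\gamma(\eps)=(\eps_{13}-\eps_{23})^2+(\eps_{12}-\eps_{13})^2
+(\eps_{12}-\eps_{23})^2+\eps_{11}^2+\eps_{22}^2+\eps_{33}^2-\gamma|\eps|^2 .
\]
It is asserted in \cite[Theorem~5.7]{BKS} that, for some $\gamma>0$, this form
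is symmetric rank-one convex without being symmetric polyconvex.
Theorem~\ref{thm:3d} shows that there is no such $\gamma$. Quadratic forms that
separate the two notions do exist, see \cite{HaA26} and the references there,
so only this particular example is affected.

\begin{proposition}
Let $\gamma_*=\frac{3-\sqrt5}{4}$. If $\gamma\le\gamma_*$, then $f_\gamma$ is
symmetric polyconvex. If $\gamma>\gamma_*$, then $f_\gamma$ is not symmetric
rank-one convex.
\end{proposition}

\begin{proof}
For $a=(0,1,1)$, $b=(1+\sqrt5,1,1)$ and $\bar\eps=(a\otimes b)^s$, one computes
$|\bar\eps|^2=10+2\sqrt5$ and $f_0(\bar\eps)=5-\sqrt5=\gamma_*|\bar\eps|^2$. So
$t\mapsto f_\gamma(t\bar\eps)$ is strictly concave if $\gamma>\gamma_*$.

For the first claim, let $n=\frac1{\sqrt3}(1,1,1)$ and $J=3\,n\otimes n$, and
decompose
\[
(\eps_{11},\eps_{22},\eps_{33})=pn+u,\qquad
(\eps_{23},\eps_{13},\eps_{12})=qn+v,\qquad u,v\perp n .
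\]
We have $(\cof\eps)_{ii}=\eps_{jj}\eps_{kk}-\eps_{jk}^2$ and
$(\cof\eps)_{jk}=\eps_{ij}\eps_{ik}-\eps_{ii}\eps_{jk}$ for
$\{i,j,k\}=\{1,2,3\}$. A direct computation then gives
\begin{align*}
f_\gamma(\eps)&=(1-\gamma)(p^2+|u|^2)-2\gamma q^2+(3-2\gamma)|v|^2,\\
J:\cof\eps&=(p-q)^2-\tfrac12|u+2v|^2 .
\end{align*}
With $\alpha=\frac{5+\sqrt5}{10}$, the form
$h(\eps)=f_{\gamma_*}(\eps)+\alpha J:\cof\eps$ equals
\[
\Bigl(\tfrac{15+7\sqrt5}{20}\,p^2-2\alpha pq+\tfrac{3\sqrt5-5}{5}\,q^2\Bigr)
+\Bigl(\tfrac{\sqrt5}{5}\,|u|^2-2\alpha\,u\cdot v
+\tfrac{5+3\sqrt5}{10}\,|v|^2\Bigr).
\]
In each bracket, the two outer coefficients are positive with product
$\frac{3+\sqrt5}{10}=\alpha^2$. Hence $h$ is non-negative, and so convex. For
$\gamma\le\gamma_*$, Theorem~\ref{thm:3d} now applies to $f_\gamma$ with
$g(\eps,\eta)=h(\eps)+(\gamma_*-\gamma)|\eps|^2-\alpha J:\eta$.
\end{proof}

\begin{thebibliography}{9}

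\bibitem{Bal77}
J.~M. Ball.
Convexity conditions and existence theorems in nonlinear elasticity.
\emph{Arch. Rational Mech. Anal.}, 63:337--403, 1977.

\bibitem{BeC99}
D.~N. Bessis and F.~H. Clarke.
Partial subdifferentials, derivates and Rademacher's theorem.
\emph{Trans. Amer. Math. Soc.}, 351:2899--2926, 1999.

\bibitem{BKS}
O.~Boussaid, C.~Kreisbeck, and A.~Schl\"omerkemper.
Characterizations of symmetric polyconvexity.
arXiv:1806.06434, 2018. Published in
\emph{Arch. Rational Mech. Anal.}, 234:417--451, 2019.

\bibitem{Dac08}
B.~Dacorogna.
\emph{Direct Methods in the Calculus of Variations}.
Springer, second edition, 2008.

\bibitem{Gam26}
F.~Gammer.
Universal neural network approximation of symmetric polyconvex energies and
envelopes.
arXiv:2610.32598, 2026.

\bibitem{HaA26}
D.~Harutyunyan and G.~Amirkhanyan.
Rank-one convexity, polyconvexity, and extremality for three-dimensional
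elasticity tensors in various symmetry classes.
arXiv:2607.21828, 2026.

\bibitem{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
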